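# Slow decay and failure of asymptotic completeness for the repulsive long range Hartree equation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hartree equation in the plane with the repulsive potential $|x|^{-\gamma}$. For every sufficiently small $\gamma>0$ we construct a solution with finite energy and finite variance whose $L^\infty$ norm exceeds $t^{-1+\gamma/4}$ for all large $t$. This solution has an asymptotic state in $L^2$, but that state lies outside the critical weighted space $FH^{1-\gamma/2}$. Thus, for large data, the free decay rate fails, and asymptotic completeness fails in all critical and subcritical weighted spaces, whatever the modifying phase.

MSC: Primary 35P25. Secondary 35B40, 35Q55.

Key words: long range scattering, asymptotic completeness, Hartree equation.

## 1 Introduction

We study the large time behaviour of large solutions of the Hartree equation
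$$i\partial_tu=-\tfrac12\Delta u+(K*|u|^2)u,\qquad K(x)=\kappa|x|^{-\gamma},\tag{1.1}$$
with $\kappa>0$ and $0<\gamma\le1$, so that the interaction is repulsive and of long range. We write $FH^r=\langle x\rangle^{-r}L^2$ and $\Sigma=H^1\cap FH^1$.

The first problem of scattering theory is to construct a solution with a given asymptotic state $u_+$. For $\gamma\le1$ this requires a modifying phase. The problem was solved for small states and $\gamma=1$ in [5], and for large regular states and all $0<\gamma\le1$ in [6]. For $\gamma>1/2$, Nakanishi [15], and then Ginibre and Velo [7], solved it without loss of regularity in the spaces $FH^r$, down to the scaling critical exponent $r=1-\gamma/2$ (excluded). The second part of [7] reaches $\gamma>1/3$ with more regularity.

The second problem is asymptotic completeness: does every localized solution arise in this way? In the short range case this holds in $\Sigma$ for $\gamma>4/3$ [10]. In the long range case, the free decay rate and regular asymptotic states are known for small data [9, 11, 15]. For large data, Xie [17] recently proved that in dimension three and for $\gamma=1$, every solution in $\Sigma$ has an asymptotic state in $L^2$. That result gives neither the free decay rate nor a weighted bound on the state. Since (1.1) has no bound states, one may expect both properties to hold always. We show that both can fail in dimension two.

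From now on $x\in\mathbb R^2$. Let $s=\log t$ and $\tau=1/t$, and write
$$u(t,x)=(it)^{-1}e^{i|x|^2/2t}\,v(s,x/t),\qquad i\tau\partial_sv=-\tfrac12\tau^2\Delta v+\tau^\gamma(K*|v|^2)v.\tag{1.2}$$
The associated classical system, for an amplitude $a_c\ge0$ and a phase $S$, is
$$\partial_sS+S+\tfrac12|w|^2+U=0,\qquad \partial_sa_c+w\cdot\nabla a_c+\tfrac12(\nabla\cdot w)a_c=0,\tag{1.3}$$
where $w=\nabla S$, $\rho=a_c^2$ and $U=\tau^\gamma K*\rho$. Given a solution of (1.3), we put $v=e^{iS/\tau}a$. Then (1.2) becomes
$$\partial_sa+w\cdot\nabla a+\tfrac12(\nabla\cdot w)a=\tfrac i2\tau\Delta a-i\tau^{\gamma-1}\big(K*(|a|^2-a_c^2)\big)a.\tag{1.4}$$

The main result is the following.

**Proposition 1.1.** *There exist $c\in(1/3,1/2)$ and $\gamma_0>0$ such that, for $0<\gamma<\gamma_0$ and $\kappa>0$, the equation (1.1) in $\mathbb R^2$ has a solution $u\in\mathcal C(\mathbb R,\Sigma)$ with the following properties.*

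*(1) For $2\le p\le\infty$ and all large $t$,*
$$\|u(t)\|_p\ge C^{-1}\,t^{-1+2/p}\;t^{\gamma(1-c)/2-2c/p}.$$
*The last exponent is positive for $p\ge4/\gamma$. In particular $\|u(t)\|_\infty\ge t^{-1+\gamma/4}$ for large $t$.*

*(2) For every real function $\varphi(t,x)$, every $r\ge1-\gamma/2$ and all large $t$,*
$$\|e^{-it\Delta/2}e^{i\varphi(t)}u(t)\|_{FH^r}\ge C^{-1}t^{\gamma(1-2c)/2}.$$

*(3) There exist $u_+\in L^2$ and a real function $S$ such that $e^{-iS/\tau}v\to\widehat u_+$ in $L^2$ as $t\to\infty$. For small $\xi$ in an open cone, $|\widehat u_+(\xi)|\ge C^{-1}|\xi|^{-\gamma(1-c)/2c}$. Hence $\widehat u_+\notin L^{4/\gamma}$ and $u_+\notin FH^{1-\gamma/2}$.*

The function $|\widehat u_+|^2$ is the limiting distribution of $x/t$, so it does not depend on the modifier. The constant $\gamma_0$ is not explicit. The proof does not cover higher dimensions, larger $\gamma$, or Schwartz data.

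We briefly describe the mechanism. We construct a solution of (1.3) whose density concentrates at the origin on the scale $R=\tau^c$. Dispersion is negligible on that scale only if $c<1/2$. Ahead of the front $|x|=R$, matter with normalized density $q$ fills two thin opposite wedges. As they open, the wedges create a hyperbolic strain $\beta$ at smaller scales, which opens the next ones. Through inertia, the strain compresses matter at the rate $2\beta^2$, and a front of speed $c$ produces $\beta^2=cq$. Repulsion dilutes matter at the rate $q$. These two effects balance exactly at $c=1/2$.

Two smaller effects decide the outcome. The matter behind the front adds a compression rate $\Theta$, and the factor $\tau^\gamma$ costs a rate $1$. The front therefore sustains itself if $q<2cq+\Theta-1$, and this allows $c<1/2$.

A strain with nonzero time average would make the initial data too rough. Much of Sections 3 and 4 serves to cancel that average at the origin while keeping its mean square.

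Several ingredients come from earlier work. The extraction of a hyperbolic strain from the larger scales is modelled on Kiselev and Šverák [13], and the use of a small exponent to obtain a reduced system on Elgindi [2]. Analytic and Gevrey classes were used against the derivative loss in (1.3) in [6, 9]. In Section 6, the local conservation law and the low frequency phase are taken from [15, 7]. The energy cancellation used there belongs to the family of [8, 16]; see also [12] for final state problems. Singular fluid solutions were transferred to a defocusing Schrödinger equation, in a different setting, in [14].

Section 2 contains the estimates of the force and of the velocity. Section 3 solves the reduced system obtained as $\gamma\to0$, and Section 4 constructs the solution of (1.3). Section 5 treats the linear part of (1.4). Section 6 solves (1.4) from infinite time and proves Proposition 1.1.

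## 2 Notation and preliminary estimates

We write $\|\cdot\|$ for the $L^2$ norm, and $\wedge,\vee$ for minimum and maximum. The letter $c'$ denotes small positive constants. We fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. The equation (1.1) is globally well posed in $L^2$ and propagates $\Sigma$ and higher regularity [1].

Let $H_l=\exp(e^{2l}\Delta/2)$. By homogeneity, after multiplying $u$ by a constant we may assume that
$$K*\rho=\gamma\int_{\mathbb R}e^{(2-\gamma)l}H_l\rho\,dl.\tag{2.1}$$

All densities are even in $x_1$ and in $x_2$. We regard them as functions of $z=(\log|x_1|,\log|x_2|)$. We write $\partial=(\partial_1,\partial_2)$ for derivatives in $z$, and $\nabla$ for derivatives in $x$. Given $c\in(1/3,1/2)$, we set $\varepsilon=\gamma^{1/2}$ and
$$\sigma=\gamma s,\quad N=-\gamma\log|x|,\quad \theta=\tfrac\varepsilon2(z_2-z_1),\quad \alpha=\sigma-N/c,\quad q=e^{N-\sigma}\rho.\tag{2.2}$$
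Thus $e^\alpha=(|x|/R)^{\gamma/c}$, where $R=\tau^c$. We use the weights $W=e^{-|\alpha|/2}$ and $W_+=1\wedge e^{-\alpha/2}$. The initial time is $s_0=\gamma^{-2}$, and $\sigma_0=\gamma s_0$.

We also allow complex $z$. In weights and estimates, $\alpha$ and $\theta$ are then evaluated at $\operatorname{Re}z$. Let
$$\lambda(\alpha)=\frac1{40}+\frac1{320}\int_\alpha^\infty W^{1/2},\quad d=\lambda(\alpha)-\max_i|\operatorname{Im}z_i|,\quad \Omega=\{(s,z):s\ge s_0,\ d>0\}.\tag{2.3}$$
Note that $1/40<\lambda<1/20$. A function is *admissible* if it is continuous in $\Omega$, holomorphic in $z$, and real for real $z$. We consider admissible $q$ such that
$$|q|+\varepsilon^{-1}|\partial q|\le C_*We^{-|\theta|}\quad\text{in }\Omega,\tag{2.4}$$
and we define
$$E=-\gamma\tau^\gamma\int e^{(2-\gamma)l}\nabla H_l\rho\,dl,\qquad B=\nabla E,\qquad h=\operatorname{tr}B.\tag{2.5}$$
If $\rho\in L^1$, then $E=-\nabla U$.

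Finally we put $\langle f\rangle(N')=(H_lf)(x=0)$ with $l=-N'/\gamma$. This is an average for a probability measure under which $(N-N')/\gamma$ and $\theta/\varepsilon$ have fixed laws with exponential tails.

In this section $C$ depends only on $C_*$, and $\gamma$ is small.

**Lemma 2.1.** *Assume (2.4). Then $B$ is admissible, and*
$$|B|\le C\varepsilon W_+,\qquad|\partial B|\le C\gamma\varepsilon Wd^{-1/8},\qquad|\partial(h-\gamma q)|\le C\gamma^2Wd^{-1/8}.\tag{2.6}$$
*At real points,*
$$B_{ij}=-\delta_{ij}\int_{-\infty}^N\langle\partial_iq\rangle\,dN'+O(\gamma W_+),\qquad \frac h\gamma=q-\int_{-\infty}^N\langle q\rangle\,dN'+O(\varepsilon W_+).\tag{2.7}$$

**Proof.** Fix $(s,z)\in\Omega$, and let $l_1\le l_0$ be the two numbers $\operatorname{Re}z_i$. Let $m_l$ be the value of $e^{\sigma-N}We^{-|\theta|}$ at $z^l=(\operatorname{Re}z_1\vee l,\operatorname{Re}z_2\vee l)$. Then
$$\tau^\gamma e^{-\gamma l}m_l\le C\begin{cases}W(\alpha+\gamma(l-l_0)/c),&l\ge l_0,\\ We^{-\varepsilon(l_0-l)/4},&l_1\le l\le l_0,\\ We^{\gamma(l_1-l)},&l\le l_1.\end{cases}\tag{2.8}$$

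Let $\varphi$ be a polynomial times $e^{-|y|^2/2}$, and let $\varphi_l=e^{-2l}\varphi(e^{-l}\cdot)$. The function $\varphi_l*\rho$ is entire in $x$. By Stokes' formula in the variables $z$, applied in each quadrant, we may move the domain of integration to a surface
$$y\mapsto\big(y_1e^{i\vartheta_1\lambda},\,y_2e^{i\vartheta_2\lambda}\big),\qquad y\in\mathbb R^2,\quad\lambda=\lambda(\alpha(s,y)),\quad|\vartheta_i|<1.$$
We choose $\vartheta$ so that the surface contains the given point.

The derivative of this parametrization is within $1/10$ of the identity. Hence the kernel is bounded by a real Gaussian of width $Ce^l$. Under that Gaussian, $\log|y_i|-z_i^l$ has uniform exponential tails, while the logarithm of the weight is $C\varepsilon$-Lipschitz in $z$. Therefore
$$|\varphi_l*\rho|\le Cm_l,\qquad|\varphi_l*\partial\rho|\le C\varepsilon m_l.$$
If $\int\varphi=0$, we subtract from $\rho$ its value at the point of the surface above $z^l$, and obtain $|\varphi_l*\rho|\le C\varepsilon m_l$. The two identities
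$$\partial_i(\varphi_l*\rho)=x_ie^{-l}(\nabla_i\varphi)_l*\rho=\varphi_l*\partial_i\rho+(\nabla_i(y_i\varphi))_l*\rho$$
now give
$$|\partial(\varphi_l*\rho)|\le C\varepsilon m_l\,(1\wedge e^{l_0-l}).\tag{2.9}$$

Let $I_{ij}=e^{2l}\nabla_i\nabla_jH_l\rho$, so that $B=-\gamma\tau^\gamma\int e^{-\gamma l}I\,dl$. The first identity and (2.9) give the first bound below. Cauchy's estimate on a polydisc of radius $c'd$, interpolated with (2.9), gives the second:
$$|I_{ij}|\le C\varepsilon m_l\big(1\wedge e^l/|x_i|\big),\qquad|\partial I_{ij}|\le C\varepsilon m_l\big(e^l/(|x_i|d)\big)^{1/8}.\tag{2.10}$$
By (2.8), the range $l\le l_0$ contributes $O(\gamma W)$ to $B$, and the range $l\ge l_0$ contributes $O(\varepsilon W_+)$. The bound on $\partial B_{ij}$ follows from (2.8)–(2.10) when $\operatorname{Re}z_i=l_0$. Since $B$ is symmetric, the remaining entry is controlled through $h$.

We have $\operatorname{tr}I=\partial_lH_l\rho$. Hence $|\rho-H_l\rho|\le C\varepsilon m_le^{l-l_1}$ for $l\le l_1$, and an integration by parts gives
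$$h=\gamma^2\tau^\gamma\int e^{-\gamma l}(\rho-H_l\rho)\,dl.\tag{2.11}$$
As above, $|\partial(\rho-H_l\rho)|\le C\varepsilon m_l\big(1\wedge(e^{l-l_1}/d)^{1/8}\big)$ for $l\le l_0$. We split (2.11) at $l_0$, keeping $l_0$ fixed when differentiating. There are three terms.

- The part $l\le l_0$ is $O(\gamma\varepsilon W)$, and its derivative is $O(\gamma^2Wd^{-1/8})$.
- The term with $\rho$ and $l\ge l_0$ equals $\gamma q(|x|e^{-l_0})^\gamma$. Its difference with $\gamma q$ is $O(\gamma^2W)$, together with its derivative.
- The term with $H_l\rho$ and $l\ge l_0$ has derivative $O(\gamma^2\varepsilon W)$, by (2.9).

This proves (2.6).

For real $x$ and $l\ge l_0$, the values of $I$ and $H_l\rho$ at $x$ and at $0$ differ by $O(\varepsilon m_le^{l_0-l})$. Integration by parts and evenness give $I_{ij}(0)=\delta_{ij}H_l(\partial_i\rho)(0)$. Moreover
$$\tau^\gamma e^{-\gamma l}H_l(\partial_i\rho)(0)=\langle\partial_iq\rangle+O(\gamma W),$$
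with $W$ taken at $N'=-\gamma l$, and the same holds without $\partial_i$. Changing variables from $l$ to $N'$ yields (2.7). □

We next solve the equation for the velocity. Let $D=\partial_s+w\cdot\nabla$ and $A=\nabla w$.

**Lemma 2.2.** *Assume (2.4). The problem $Dw+w=E$, $w(s_0)=0$, has a unique solution $w_i=x_ib_i$ with $b$ admissible and*
$$|A|+|b|\le C\varepsilon W_+,\qquad|\partial A|+|\partial b|\le\gamma\varepsilon^{1/2}W^{1/2}.\tag{2.12}$$
*The backward trajectories $dz/ds=b$ stay in $\Omega$, and the flow maps have derivative $1+O(\varepsilon^{1/2})$. Define*
$$g=\gamma^{-1}(\operatorname{tr}A^2-h)+qe^{-\operatorname{tr}A}.\tag{2.13}$$
*Then, along each trajectory in $\Omega$,*
$$\int|\partial g|\,d\sigma\le C\varepsilon^{3/2},\qquad A=\int_{s_0}^se^{s'-s}B\,ds'+O(\gamma W_+).\tag{2.14}$$
*The map $q\mapsto b$ is continuous for locally uniform convergence.*

**Proof.** The function $e_1=E_1/x_1=\int_{-\infty}^0e^yB_{11}(z_1+y,z_2)\,dy$ obeys the bounds (2.6) on $B$, because $d$ increases as $y$ decreases. The same holds for $e_2=E_2/x_2$.

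Consider the admissible $b$ with $|b|\le\varepsilon^{3/4}W_+$ and $|\partial b|\le\gamma\varepsilon^{1/2}W^{1/2}$. For such $b$ we have $|\operatorname{Im}b|\le\gamma\varepsilon^{1/2}W^{1/2}$, and $d\alpha/ds=\gamma(1+O(\varepsilon^{3/4}))$ along trajectories. By (2.3), $d$ therefore decreases at a rate at least $c'\gamma W^{1/2}$. So backward trajectories stay in $\Omega$, and at time $s'\le s$ they satisfy $d\ge c'\gamma W^{1/2}(1\wedge(s-s'))$. Consequently
$$\int_{s_0}^se^{(s'-s)/2}Wd^{-1/8}ds'\le C\varepsilon^{-1/4}W^{1/2},\qquad\int_{\sigma_0}^\sigma Wd^{-1/8}d\sigma'\le C\varepsilon^{-1/4}.\tag{2.15}$$

Define $b'$ by $(\partial_s+b\cdot\partial+1)b_i'=e_i-b_i^2$ and $b'(s_0)=0$. By (2.15), $|b'|\le C\varepsilon W_+$ and $|\partial b'|\le C\gamma\varepsilon^{3/4}W^{1/2}$. The map $b\mapsto b'$ is continuous for locally uniform convergence. Its range is relatively compact, by Montel's theorem and the equation. The Schauder–Tychonoff theorem gives a fixed point.

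Uniqueness follows from Gronwall's lemma at real points. Continuity in $q$ follows from uniqueness and compactness.

Differentiating the equation gives
$$DA+A+A^2=B,\qquad A(s_0)=0.\tag{2.16}$$
Thus $A$ is symmetric. Integrating (2.16) and its $z$-derivative gives (2.12) and the formula for $A$. The bound on the flow follows from $\int|\partial b|\,ds\le C\varepsilon^{1/2}$. Finally $|\partial g|\le C\varepsilon^{3/2}W^{1/2}+C\gamma Wd^{-1/8}$, and (2.15) applies. □

By (2.13) and (2.16), the continuity equation $D\rho+\rho\operatorname{tr}A=0$ is equivalent to
$$D\tilde\rho=\gamma\tilde\rho\,(g-e^{N-\sigma}\tilde\rho),\qquad\text{where }\tilde\rho=e^{-\operatorname{tr}A}\rho.\tag{2.17}$$

## 3 The reduced system

As $\gamma\to0$, the relations (2.7), (2.14) and (2.17) lead formally to $A=\varepsilon\beta\operatorname{diag}(-1,1)$ and to the system
$$(\partial_\sigma+\beta\partial_\theta)q=q\,(2\beta^2+\Theta-1-q),\qquad\partial_N\Theta=q|_{\theta=0},\qquad\partial_N\beta=-\tfrac12\partial_\theta q|_{\theta=0}.\tag{3.1}$$
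Here $\beta$ and $\Theta$ depend on $(\sigma,N)$ and vanish at $N=-\infty$. For a solution $(q_*,\beta_*,\Theta_*)$ we put, at fixed $N$,
$$\psi_*=\int_\sigma^\infty\beta_*\,d\sigma',\qquad k_*=\exp\Big(-\alpha-\int_\sigma^\infty(2\beta_*^2+\Theta_*)\,d\sigma'\Big).\tag{3.2}$$

**Proposition 3.1.** *Let $\Theta_1\ge4$. There exist $c\in(1/3,1/2)$ and $G_1$, with $(1-2c)G_1\ge\Theta_1/2$, such that for arbitrarily small values of $\nu>0$ the system (3.1) has a smooth solution with the following properties.*

*(1) There is a smooth $P(N,\theta)\ge0$, periodic in $N$ and compactly supported in $\theta$, such that $\sup P\int_{\mathbb R}k_*\,d\sigma<1$ and*
$$q_*=\frac{k_*P}{1-P\int_\sigma^\infty k_*},\qquad P=P(N,\theta+\psi_*).\tag{3.3}$$

*(2) The functions $\beta_*$ and $\Theta_*$ are positive. They and their derivatives are $O(1\wedge e^{-\alpha})$. For $\alpha\ge0$ one has $q_*|_{\theta=0}\ge c'e^{-\alpha}$.*

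*(3) For $\alpha\le-2$, $\beta_*$ and $\Theta_*$ are $1$-periodic functions of $\sigma$ alone, and $\beta_*$ has mean $\nu$. In that region*
$$|\psi_*-\psi_0+\nu\alpha|+|\log(k_*/k_0)-G\alpha|\le\nu^2\tag{3.4}$$
*for some constants $\psi_0$, $k_0>0$ and $G$, with $|G-G_1|\le1$.*

**Proof.** We drop the stars. We prescribe $\bar q=q|_{\theta=0}\ge0$, and define $\Theta$ and $\beta$ by
$$\partial_N\Theta=\bar q,\qquad\partial_N(e^{2\Theta}\beta^2)=e^{2\Theta}\big(\partial_\sigma\bar q+\bar q(\bar q+1-\Theta)\big).\tag{3.5}$$
We shall ensure that $\beta>0$ and that $\sigma\mapsto\psi$ maps $\mathbb R$ onto $(0,\infty)$. We then define $P$ for $\theta>0$ by
$$P(N,\psi(\sigma,N))=\bar q\Big/\Big(k+\bar q\int_\sigma^\infty k\Big).\tag{3.6}$$
The function (3.3) solves the first equation of (3.1) and equals $\bar q$ at $\theta=0$. Comparing that equation with (3.5) gives $\beta\,\partial_\theta q|_{\theta=0}=-\partial_N\beta^2$, which is the last equation of (3.1).

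Where $\bar q>0$, we have $1/P=Z+\int_{\mathbb R}k$, with
$$Z=k/\bar q-\int_{-\infty}^\sigma k,\qquad\partial_\sigma Z=-k\,\bar q^{-2}\,\partial_N\beta^2.\tag{3.7}$$
So the inequality in (1) will follow from $\inf Z>0$.

*The region $\alpha\ge0$.* For small $\eta\ge0$, let
$$Q(\Theta)=(1+\eta)\Theta+(1-c-c\eta)(e^{\Theta/c}-1).$$
This function solves $-cQ'+Q+1-\Theta=\eta\Theta$, with $Q(0)=0$ and $Q'(0)=1/c$. Let $Q_1$ be the value of $Q(\Theta_1)$ for $\eta=0$. By the intermediate value theorem we choose $c\in(1/3,1/2)$ with $(1-2c)Q_1=\Theta_1/2$.

Now take $\eta>0$. Let $T(\alpha)$ solve $T'=-cQ(T)$ with $T(0)=\Theta_1$, and set
$$\bar q=\chi(\alpha/\eta^2)\,Q(T(\alpha)).$$
For $\alpha\ge0$ we find $\Theta=T$ and $e^{2\Theta}\beta^2=\eta\int_0^\Theta ye^{2y}dy$. Each of $e^{-\alpha}$, $\bar q$, $\beta$, $\psi$, $k$ and $\int_\sigma^\infty k$ is then $\Theta$ times a smooth positive function of $\Theta\in[0,\Theta_1]$.

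Hence $P$ is smooth and positive up to $\theta=0$, and is independent of $N$ there. We extend it smoothly to $\theta<0$, with compact support and with values exceeding $P(N,0)$ by an arbitrarily small amount.

*The front.* For $-\eta^2\le\alpha\le0$, the right side of the second equation in (3.5) is $e^{2\Theta}\eta^{-2}\chi'Q(T)+O(1)$. Since $\beta^2\ge c'\eta$ at $\alpha=0$, it stays positive. For $\alpha\le-\eta^2$ it equals a constant $\beta_1^2=cQ_1+O(\eta)$. There $2\beta^2+\Theta-1$ equals a constant
$$G_1=Q_1+\Theta_1/2-1+O(\eta)\ge Q_1+1/2.$$
In the front we therefore have $Z\ge k|_{\alpha=0}\,(1/Q_1-1/G_1)-O(\eta)$. For $\alpha\ge0$, (3.7) gives $\partial_\sigma Z=O(\eta e^{-\alpha})$. We fix $\eta$ so small that $\inf Z>0$.

*Reduction of the mean strain.* Let $\varpi>0$ be smooth and $1$-periodic, with $\int_0^1\varpi^2=1$ and with $\int_0^1\varpi$ as small as we wish. Let $f>0$ be a primitive of $\beta_1^2(\varpi^2-1)$. Let $0\le f_1\in\mathcal C_0^\infty(-2,-1)$ satisfy $c\int f_1=1$. For a large integer $M$, we add $M^{-1}f_1(\alpha)f(M\sigma)$ to $\bar q$.

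Nothing changes for $\alpha\ge-1$, except the integral in $Z$. For $\alpha\le-1$, $\Theta$ changes by $O(1/M)$, and
$$\beta^2=\beta_1^2\Big(1+(\varpi^2(M\sigma)-1)\,c\int_\alpha^\infty f_1\Big)+O(1/M),$$
which is bounded away from zero.

Averaging over the fast variable $M\sigma$ gives (3), with $\nu=\beta_1\int_0^1\varpi+O(1/M)$, with $G=G_1+O(1/M)$, and with the left side of (3.4) of size $O(1/M)$. The integral in $Z$ changes by $O(1/M)$, and $k/\bar q\ge c'M$ on the new part of the support. Hence $\inf Z>0$ for large $M$.

The construction is invariant under $(\sigma,N)\mapsto(\sigma+1,N+c)$, so $P$ is periodic in $N$. □

## 4 The Cauchy problem for the classical system

This section proves the following result.

**Proposition 4.1.** *Let $M_0\ge1$ and $J\in\mathbb N$. There exist $c\in(1/3,1/2)$ and $G_0\ge M_0/(1-2c)$ such that, for all sufficiently small $\gamma$, the system (1.3) has a solution for $s\ge s_0$ with the properties below. Here $C$ may depend on $\gamma$, and*
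$$\mu=G_0\gamma,\qquad\omega=(|x|/R)^\mu\wedge(R/|x|)^\gamma.\tag{4.1}$$

*(1) $|A|\le\gamma^{1/4}$, $w(s,0)=0$ and $|w|\le C\tau^\gamma$.*

*(2) $|\nabla^ja_c|\le C\tau^{-\gamma}\omega|x|^{-j}\langle x\rangle^{-4}$ for $0\le j\le J$. Also $|\nabla^jA|+|\nabla^{j+2}U|\le C\omega|x|^{-j}$ for $1\le j\le J$, and $\nabla^2U$ is bounded.*

*(3) The matrix $A_0(s)=A(s,0)$ is diagonal, and $\int_s^{s'}A_0\le C$ for all $s\le s'$. Moreover $|A-A_0|\le C\omega$ for $|x|\le R$, and $|A|\le C\omega$ for $|x|\ge R$.*

*(4) $a_c$ converges in $L^2$ and pointwise for $x\ne0$ as $s\to\infty$. One has $a_c\ge C^{-1}|x|^{-\gamma(1-c)/2c}$ when $R\le|x|\le e^{-1/\gamma}$ and $1/2\le|x_2/x_1|\le2$.*

The parameters are chosen in the following order: $\Theta_1$ large; $\nu$ small, which fixes the solution of Proposition 3.1; $L$ large; $\Lambda$ large; $r_0$ small; $C_*$ large; and finally $\gamma$ small.

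Until the end of Lemma 4.3, $C_1$ denotes constants depending only on $\Theta_1$, and $C$ denotes constants independent of $\Lambda,r_0,C_*,\gamma$. The symbol $o(\cdot)$ refers to $\gamma\to0$, uniformly in the point and in $q$.

Let $\theta_0=10^{-4}\nu/G$, and let
$$r(\alpha)=\begin{cases}r_0e^{-\alpha/2}\exp(\Lambda e^{-\alpha/2}),&\alpha\ge-L,\\20G\nu\,e^{\alpha+L},&\alpha<-L,\end{cases}\qquad r_1=\int_\alpha^\infty r,\qquad r_2=\int_\alpha^\infty r_1.$$
Direct integration gives
$$r_2\le4\Lambda^{-1}e^{\alpha/2}r\quad\text{for }\alpha\ge-L.\tag{4.2}$$
We take $r_0$ so small that $C(r_1+r_2)\le\nu^2$ for $\alpha\ge-L$, for each of the finitely many constants $C$ that occur.

Let $\mathcal K$ be the set of admissible $q$ that are nonnegative at real points, satisfy (2.4), and satisfy
$$|q-q_*|+\varepsilon^{-1}|\partial(q-q_*)|\le r(\alpha)\quad\text{at real points with }|\theta|\le\theta_0.\tag{4.3}$$
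This set is convex and closed. If $\mathcal G$ is the standard Gaussian in $z$, then $\mathcal G*q_*\in\mathcal K$ for large $C_*$ and small $\gamma$.

For $q\in\mathcal K$ we take $b,A,g$ from Lemma 2.2, and put $\beta=(b_2-b_1)/2\varepsilon$. Then $d\theta/d\sigma=\beta$ along trajectories. By (2.12), each real trajectory converges as $s\to\infty$ to a point with coordinates $(N^\infty,\theta^\infty)$. Along it we define
$$k=\exp\Big(N-\sigma+(c^{-1}-1)N^\infty-\int_\sigma^\infty g\,d\sigma'\Big),\qquad Y=\int_{\sigma_0}^\sigma k\,d\sigma',\qquad Y^\infty=\lim_{\sigma\to\infty}Y.\tag{4.4}$$

**Lemma 4.1.** *Let $q\in\mathcal K$. At real points,*
$$|\theta^\infty-\theta-\psi_*|+|\log(k/k_*)|\le\begin{cases}Cr_2+o(1),&\alpha\ge-L,\\C_1\nu(1+|\alpha+L|),&\alpha\le-L.\end{cases}\tag{4.5}$$

**Proof.** In the averages in (2.7), the set $|\theta|>\theta_0$ has weight $o(1)$. By (4.3) and (3.1),
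$$|\varepsilon^{-1}B-\beta_*\operatorname{diag}(-1,1)|+|q-h/\gamma-\Theta_*|\le C_1r_1+o(W_+).$$
Using (2.13), (2.14) and $b_i=A_{ii}-\partial_ib_i$, we obtain
$$|\beta-\beta_*|\le C_1r_1+\dots,\qquad|g-2\beta_*^2-\Theta_*|\le C_1(1+\beta_*)r_1+\dots,$$
where the dots stand for $(o(1)+Ce^{s_0-s})W_+^{1/2}$.

We integrate these bounds along the trajectory. For $\alpha\le-L$ we use that $r_1\le C_1\nu$ and that $\beta_*$ has mean $\nu$. The drift $dN/d\sigma=o(W_+)$ only produces an error $o(1)(1\vee(-\alpha))$. Indeed $\partial_N\beta_*$ and $\partial_N\Theta_*$ vanish for $\alpha\le-2$ and are $O(e^{-\alpha})$. □

Put $k_L=k_0e^{-GL}$. For small $\nu$, (3.4) and (4.5) imply
$$k\le Ce^{-\alpha},\qquad k\le2k_Le^{(G-1)(\alpha+L)}\ \text{ for }\alpha\le-L,\qquad|\theta^\infty-\theta|\le C+(0\vee(-\alpha)).\tag{4.6}$$
For large $L$ and small $r_0$ they also imply $P(N^\infty,\theta^\infty)Y^\infty\le1-c'$, with $c'$ independent of $L$.

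We now choose initial data adapted to the flow. They contain the pattern $P$, and a ramp whose height reacts to the strain accumulated at the origin.

By (2.12), $\beta$ has a limit $\beta_0(\sigma)$ as $x\to0$ along any ray inside a quadrant. Let
$$\Psi(\sigma)=\int_{\sigma_0}^{\sigma\vee\sigma_0}\beta_0\,d\sigma',\qquad p(N)=1.1\,\chi(\Psi(N/c)).$$
Both functions are $C$-Lipschitz. Fix $0\le\phi\in\mathcal C_0^\infty(\mathbb R)$ with $|\phi'|\le1$, with $\phi=0$ on $(-\infty,10^{-3}]$, and with $\phi'=1$ on $[2\cdot10^{-3},30]$. On each real trajectory define the constants
$$y=\frac G\nu(\theta^\infty-\psi_0-\nu L),\qquad\Pi=\chi(N^\infty)\Big(\frac P{1-PY^\infty}+\frac{2\nu^2}{ck_L}\,p(N^\infty)\,\phi(y)\Big),\tag{4.7}$$
where $P=P(N^\infty,\theta^\infty)$. The two terms have disjoint supports for large $L$. We denote by $\Pi_\theta$ the derivative of (4.7) in $\theta^\infty$, at fixed $N^\infty$ and $Y^\infty$.

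Regard $F=k(\sigma_0)\Pi$ as a function of the initial point, and let $q_0=\mathcal G*F$. On real trajectories put $\hat k=k/k(\sigma_0)$. By (4.4), $\hat k$ only involves the trajectory up to time $\sigma$, so it extends holomorphically to trajectories in $\Omega$. We define
$$q'=e^{\operatorname{tr}A}\,\frac{q_0\hat k}{1+q_0\int_{\sigma_0}^\sigma\hat k\,d\sigma'},\tag{4.8}$$
with $q_0$ evaluated at the initial point. The function $\tilde\rho=e^{\sigma-N-\operatorname{tr}A}q'$ solves the differential equation in (2.17). Therefore a fixed point $q'=q$ solves the continuity equation.

**Lemma 4.2.** *The map $q\mapsto q'$ has a fixed point in $\mathcal K$. For every $q\in\mathcal K$ one has in $\Omega$*
$$q'=\frac{k\Pi}{1+\Pi Y}+o(ke^{-|\theta^\infty|}),\qquad\partial q'=\frac{k\Pi_\theta}{(1+\Pi Y)^2}\,\partial\theta+o(\varepsilon ke^{-|\theta^\infty|}),\tag{4.9}$$
*where the right sides are evaluated at $\operatorname{Re}z$.*

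**Proof.** By Lemma 2.2, the flow maps have derivative $1+o(1)$, including the real map to $s=\infty$. By (2.14) and $\partial N=O(\gamma)$, the $z$-derivatives of $\log k$, $\log\hat k$ and $Y^\infty$ are $o(\varepsilon)$. Hence
$$\partial F=k(\sigma_0)(\Pi_\theta\,\partial\theta+o(\varepsilon)).$$
The function $F$ is supported in $|\theta^\infty|\le C$, and $\Pi$ and $\Pi_\theta$ are $C\varepsilon$-Lipschitz in $z$. So, within complex distance $1$ of a real initial point,
$$q_0=k(\sigma_0)\big(\Pi+o(e^{-|\theta^\infty|})\big),\qquad\partial q_0=k(\sigma_0)\big(\Pi_\theta\,\partial\theta+o(\varepsilon e^{-|\theta^\infty|})\big).$$
The trajectories through $z$ and through $\operatorname{Re}z$ start within distance $1$ of each other. The denominator in (4.8) is thus $1+\Pi Y+o(1)$. It follows that $q'$ is admissible and that (4.9) holds.

By (4.6) and (4.9), $q'$ satisfies (2.4) with a constant $C$ in place of $C_*$. We take $C_*$ larger than that constant. To verify (4.3) we distinguish three cases.

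*Case 1: $N^\infty\le0$.* Then $\alpha\ge\sigma_0-1$, and the left side of (4.3) is $O(e^{-\alpha})=o(r)$.

*Case 2: $N^\infty>0$ and $\alpha\ge-L$.* For $|\theta|\le\theta_0$, (3.4) and (4.5) give $y<10^{-3}$, so the ramp is absent. The main terms in (4.9) are
$$\frac{kP}{1-P\int_\sigma^\infty k},\qquad\frac{k\,\partial_\theta P}{(1-P\int_\sigma^\infty k)^2}\,\partial\theta.$$
Comparing with (3.3) by means of (4.5), we find
$$|q'-q_*|+\varepsilon^{-1}|\partial(q'-q_*)|\le Ce^{-\alpha}(r_2+o(1)).\tag{4.10}$$
By (4.2), this is at most $r$ if $\Lambda$ is large.

*Case 3: $\alpha<-L$.* The contributions of $P$ to $q'$ and to $q_*$ in (4.3) are $O(k_Le^{\alpha+L})$, with a constant independent of $L$. For large $L$ they are at most $\nu^2e^{\alpha+L}$. By (4.6), the ramp contributes at most $15G\nu e^{\alpha+L}$. So (4.3) holds here too.

Thus $q'\in\mathcal K$. The map is continuous, by Lemma 2.2 and dominated convergence in (4.4) and in $\mathcal G*F$. Its range is relatively compact, by Montel's theorem, (2.16) and (2.17). The Schauder–Tychonoff theorem applies. □

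From now on $q$ is this fixed point.

**Lemma 4.3.** *The function $\Psi$ is bounded.*

**Proof.** Let $\sigma\ge\sigma_0+1$, and put $\xi=-G(\alpha+L)$. We insert (4.9) into (2.7) and (2.14).

The layers $\xi\le0$ contribute $O(\nu^2)$ to $\beta-\beta_*$. So does the pattern $P$ in the layers $\xi\ge0$. On the ramp, for $\xi\ge0$, we have $\Pi Y\le C_1\nu^2$ and $|\log(k/k_L)+\xi|\le C_1\nu(1+\xi)$. Since $dN=c\,d\xi/G$, we obtain for $0\le\xi\le\infty$
$$\Big|\beta-\beta_*+\nu\int_0^\xi[\,p\,\phi'(y)\,]\,e^{-\xi'}d\xi'\Big|\le C_1\nu^2.\tag{4.11}$$
The bracket denotes an average over points whose coordinates $(\sigma,\xi,\theta)$ are within $o(1)$ of $(\sigma,\xi',0)$.

In particular $|\beta-\beta_*|\le1.1\nu(1-e^{-\xi})+C_1\nu^2$. We integrate this along the forward trajectory of a point with $\theta=o(1)$ and $0\le\xi\le10$. By (3.4), for small $\nu$,
$$|y-\xi|\le1.1(\xi-1+e^{-\xi})+10^{-3}.$$
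For $0.005\le\xi\le10$ this places $y$ in $[3\cdot10^{-3},22]$, where $\phi'=1$. The remaining values of $\xi'$ have weight less than $0.006$ in (4.11).

For $\xi'\le10$, the values of $p$ in (4.11) only involve $\Psi$ on $[\sigma,\sigma+L+11]$. Taking $\xi=\infty$ in (4.11), we conclude that:

- if $\Psi\ge0$ on that interval, then $\beta_0\le\beta_*-1.05\nu$;
- if $\Psi\le-1$ on that interval, then $\beta_0\ge\beta_*-0.05\nu$.

Now $\Psi$ is Lipschitz and $\beta_*$ has mean $\nu$. Hence $\Psi(\sigma+1)<\Psi(\sigma)$ whenever $\Psi(\sigma)$ is large and positive, and $\Psi(\sigma+1)>\Psi(\sigma)$ whenever it is large and negative. □

**Proof of Proposition 4.1.** Constants may now depend on $\gamma$. We take $G_0=G/2$, which satisfies $(1-2c)G_0\ge M_0$ for large $\Theta_1$. By (4.6), $k^{1/2}\le C\omega$.

*The amplitude.* For $\alpha\le0$, (2.12) gives $|\beta-\beta_0|\le C(1+|\theta|)W^{1/2}$. By Lemma 4.3 and Gronwall's lemma, $|\theta|\le C(1+|\theta^\infty|)$ on every real trajectory.

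Since $F\ge0$, Hölder's inequality gives, for $0<\vartheta<1$,
$$|\partial^jq_0|\le C\,q_0^{1-\vartheta}\,(e^{-|z|^2/4}*F)^\vartheta.$$
Hence $|\partial^j\sqrt{q_0}|\le C(e^{-|z|^2/4}*F)^{1/2}$.

Along trajectories, $\rho$ is its initial value times $\exp(-\int\operatorname{tr}A\,ds)$. The exponent and the initial point have bounded first derivatives in $\Omega$. By Cauchy's estimate, all their derivatives are bounded at real points. Also $q\le2q_0\hat k$ there, by (4.8). Since $F$ is supported in $|\theta^\infty|\le C$, $N^\infty\ge-1$, we obtain
$$|\partial^j\sqrt q|\le Ck^{1/2}\exp\big(-c'\theta^2-c'(N\wedge0)^2\big).$$
The Gaussian factor absorbs all powers of $|x|/|x_i|$ and of $\langle x\rangle$. So $a_c$ is smooth across the axes away from the origin, and satisfies the bound in (2). Using $k\le Ce^{-\alpha}$ instead, we also get
$$|\nabla^ja_c|\le C|x|^{-j-\gamma(1-c)/2c}\langle x\rangle^{-4}.\tag{4.12}$$

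*The potential and the velocity.* By (4.12), $E=-\nabla U$ and $|U|+|\nabla U|\le C\tau^\gamma$. Hence $|w|\le C\tau^\gamma$. The rest of (1) follows from (2.12).

To estimate $\nabla^{j+2}U$ at $x$, we split the convolution with a cut-off near $x$ on the scale $|x|/2$. We differentiate $\rho$ in the near part and $K$ in the far part. This gives the bound in (2).

The trajectories solve $x''+x'=-\nabla U$, and the flow is bi-Lipschitz and fixes the origin. So $w$ is smooth for $x\ne0$. The logarithm of $\omega|x|^{-j}$ varies along trajectories at a rate $O(\gamma^{1/4})$, which is absorbed by the damping in (2.16). Differentiating (2.16) therefore gives the bounds on $\nabla^jA$ by induction on $j$.

Since $A$ is symmetric, $w$ is a gradient. We normalize its potential $S$ so that (1.3) holds.

*Property (3).* The last two bounds follow from (2) and (2.12). The matrix $A_0$ is diagonal by evenness. Since $\rho(s,0)=0$, (2.11) gives $h(s,0)\le0$, and then (2.16) gives $\operatorname{tr}A_0\le0$. Finally
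$$\int_s^{s'}(A_{0,22}-A_{0,11})=2\varepsilon^{-1}\big(\Psi(\gamma s')-\Psi(\gamma s)\big),$$
which is bounded by Lemma 4.3.

*Property (4).* By (1), (3) and (4.12), $\partial_sa_c$ is integrable in time at each $x\ne0$. The convergence in $L^2$ follows by domination. For small $r_0$, (4.10) and Proposition 3.1(2) give $q\ge c'e^{-\alpha}$ when $\alpha\ge0$, $N\ge1$ and $|\theta|\le\varepsilon$. This is the stated lower bound. □

## 5 The linear equation for the amplitude

We fix the solution of Proposition 4.1. The integer $J$ is a sufficiently large absolute constant, and $M_0$ will be fixed in Section 6. From now on $\gamma$ is fixed and small, constants $C$ may depend on it, and $o(1)$ refers to $s\to\infty$.

**Lemma 5.1.** *Let $x(s)$ solve $x''+x'=-\nabla U(s,x)$. Define $\mathcal M$ by $\partial_{s'}\mathcal M(s,s')=\mathcal M(s,s')A(s',x(s'))$ and $\mathcal M(s,s)=1$. Then $|\mathcal M(s,s')|\le C$ for $s\le s'$, uniformly in the trajectory.*

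**Proof.** The case $x\equiv0$ follows from Proposition 4.1(3). Otherwise put $p=x'-w$ and $y=x+p$. Then
$$p'=-p-Ap,\qquad|y'|=|w-Ap|\le2\gamma^{1/4}(|y|+|p|).$$
So $\log(|y|/|p|)$ increases at a rate at least $1/2$ whenever $|y|\ge|p|/4$. The time axis therefore splits into three consecutive intervals, some of which may be empty.

- On the first, $|y|\le|p|/4$. There $|x|$ is comparable to $|p|$, and $\log(|p|/R)$ decreases at a rate at least $1/4$.
- The second has bounded length.
- On the third, $|y|\ge4|p|$. There $|x|$ is comparable to $|y|$, and $\log(|y|/R)$ increases at a rate at least $1/4$.

Hence $\int\omega\,ds\le C$. The first and third intervals each split into two subintervals, on which either $|A-A_0|\le C\omega$ or $|A|\le C\omega$. On each of the five resulting intervals, $\mathcal M$ is bounded by Proposition 4.1(3) and Gronwall's lemma. □

We pass to the variable $X=x/\sqrt\tau$. Until the final proof, all derivatives and norms refer to $X$. With $\hat w=w/\sqrt\tau$, we have $\nabla\hat w=A$ and $D=\partial_s+(X/2+\hat w)\cdot\nabla$. Put $\mathcal D=D+\frac12\operatorname{tr}A$. Then (1.4) reads
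$$\mathcal Da=\tfrac i2\Delta a-iVa,\qquad V=\tau^{\gamma/2}K*n,\qquad n=|a|^2-a_c^2.\tag{5.1}$$

**Proposition 5.1.** *For $s$ large and $s'\ge s$, the solutions of $\mathcal Da=\frac i2\Delta a$ satisfy*
$$\|a(s)\|_{H^1}\le Ce^{\gamma(s'-s)}\|a(s')\|_{H^1}.$$

**Proof.** Conservation of mass gives $\|a(s)\|=e^{(s-s')/2}\|a(s')\|$. The vector $F=e^{iS/\tau}\nabla a$ satisfies
$$\partial_sF=-iHF-AF-\tfrac12e^{iS/\tau}a\,\nabla\operatorname{tr}A,\tag{5.2}$$
where $H$ has Weyl symbol $\frac12|\xi|^2+\frac12X\cdot\xi+U/\tau$.

Since $c<1/2$, the function $\omega/|X|$ is $o(1)$ in $L^\infty(|X|\ge1/2)$. It is also $o(1)$ in $L^p(|X|\le1)$ for some $p>2$. So the last term in (5.2) has norm $o(1)\|a\|_{H^1}$.

Using a fixed cut-off supported in $|X|\le1$, we replace $A$ near the origin by $A_0$, and $U/\tau$ by its Taylor polynomial of degree two. Call the results $\tilde A$, $\tilde U$ and $\tilde H$. By Proposition 4.1(2), the changes are $o(1)$, in $L^\infty$ for $A$ and in $W^{1,\infty}$ for $U/\tau$. Moreover $\nabla^2\tilde U$ is bounded, and $\nabla^j\tilde A$ and $\nabla^{j+2}\tilde U$ are uniformly $o(1)$ for $1\le j\le J$.

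Fix $T$, and let $s\le s'\le s+T$. Define a matrix symbol $\mathsf M$ by
$$\partial_{s'}\mathsf M+\{\tilde H,\mathsf M\}=\mathsf M\tilde A,\qquad\mathsf M(s)=1.$$
The bicharacteristics of $H$ are the trajectories of Lemma 5.1, rescaled. Those of $\tilde H$ stay $o(1)$-close to them during the time $T$. Hence $|\mathsf M|\le C+o(1)$, with $C$ independent of $T$. The derivatives of the flow of $\tilde H$ are bounded for fixed $T$, so the derivatives of $\mathsf M$ of orders $1$ to $J$ are $o(1)$.

We use two standard facts of the Weyl calculus [3, Ch. 2; 18, Ch. 4]. First, the $L^2$ operator norm is bounded by finitely many sup norms of derivatives of the symbol. Second, the remainders in the composition formula obey the corresponding bilinear bounds. They give
$$\|\operatorname{Op}\mathsf M\|\le C+o(1),\qquad\|(\operatorname{Op}\mathsf M)\tilde A-\operatorname{Op}(\mathsf M\tilde A)\|=o(1),$$
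$$\|i[\tilde H,\operatorname{Op}\mathsf M]-\operatorname{Op}\{\tilde H,\mathsf M\}\|=o(1).$$
For the last bound, note that the commutator formula is exact for quadratic symbols, and that its remainder involves only derivatives of $\tilde U$ of order at least three.

Thus $(\operatorname{Op}\mathsf M)F$ solves the unitary equation generated by $\tilde H$, up to an error $o(1)\|a\|_{H^1}$. By (5.2), the $H^1$ norms of $a$ at times in $[s,s+T]$ are comparable. We conclude that, for each $T$ and all large $s$,
$$\|a(s)\|_{H^1}\le C\|a(s')\|_{H^1}\qquad(s\le s'\le s+T),$$
with $C$ independent of $T$. Choose $T$ with $C\le e^{\gamma T}$, and iterate. □

## 6 The nonlinear Cauchy problem at infinite time

Put
$$\delta=(1-2c)/8,\qquad\ell=\tau^{-\delta},\qquad\eta=\ell^{-2\mu},\qquad m=(\ell^{-2}-\Delta)^{-1/2}.$$
The front lies at $|X|=\ell^4$. Therefore $\omega\le\eta\,(1\wedge|X|^\mu)$ for $|X|\le\ell^2$. For small $\gamma$ we have $\ell^{-1}\le\eta\le\tau^{M_0\gamma/4}$.

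We write $f\lesssim f'$ if $f\le C\tau^{-C'\gamma}f'$ with an *absolute* constant $C'$. Only finitely many such $C'$ occur. We fix $M_0$ so large that $\tau^{-C'\gamma}\le\eta^{-1/100}$ for all of them.

**Lemma 6.1.** *If $|f|\lesssim\omega/|X|$, then*
$$\|f\varphi\|\lesssim\eta\|m^{-1}\varphi\|,\qquad\|m(f\varphi)\|\lesssim\eta\|\varphi\|.$$
*Moreover $\|m(\varphi_1\varphi_2)\|\lesssim\|\varphi_1\|\,\|\varphi_2\|_{H^1}$.*

**Proof.** By Sobolev's inequality, $\|\varphi\|_{2/\gamma}\le C\ell^\gamma\|m^{-1}\varphi\|$. Let $p=2/(1-\gamma)$. Since $\mu>\gamma$, the norm of $f$ in $L^p(|X|\le\ell^2)$ is $\lesssim\eta$. Outside that ball we use $|f|\lesssim\ell^{-2}$ and $\|\varphi\|\le\ell\|m^{-1}\varphi\|$. This proves the first bound. The other two follow by duality and from $H^1\subset L^p$. □

**Lemma 6.2.** *Let $V=\tau^{\gamma/2}K*n$, and suppose that*
$$(\mathcal D+\tfrac12+A-\tfrac i2\Delta)\Xi=F_1,\qquad(D+\operatorname{tr}A)n=F_2.$$
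*Then, for large $s$,*
$$\tfrac12\partial_s\|m\Xi\|^2\ge\operatorname{Re}\langle m^2\Xi,F_1\rangle,\qquad\tfrac12\partial_s\langle m^2V,n\rangle\ge\langle m^2V,F_2\rangle.$$

**Proof.** The two quadratic forms have Fourier multipliers $m^2$ and $\mathfrak m=C\tau^{\gamma/2}|\xi|^{\gamma-2}m^2$. The dilation terms and the time dependence of the multipliers contribute
$$(\partial_s-\tfrac12\xi\cdot\nabla_\xi)m^2\ge2\delta m^2,\qquad(\partial_s+1-\tfrac12\xi\cdot\nabla_\xi)\mathfrak m\ge2\delta\mathfrak m.$$
The Laplacian contributes nothing. Since $\delta$ does not depend on $\gamma$, it suffices to bound the terms containing $\hat w$ by $C'\gamma^{1/4}+o(1)$ times the corresponding form.

For $\Xi$, put $\varphi=m^2\Xi$ and integrate by parts. The terms in question are bounded by
$$C'\|A\|_\infty\|m^{-1}\varphi\|^2+C'\|\varphi\nabla A\|\,\|\nabla\varphi\|,$$
and Lemma 6.1 applies.

For $n$, put $\varphi=m^2V$, and let $(\cdot,\cdot)$ be the scalar product of $\dot H^{1-\gamma/2}$. Up to a common factor, the form is $\ell^{-2}(\varphi,\varphi)+(\nabla\varphi,\nabla\varphi)$, and the term to estimate is
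$$\ell^{-2}(\hat w\cdot\nabla\varphi,\varphi)+(\hat w\cdot\nabla\nabla\varphi,\nabla\varphi)+(A\nabla\varphi,\nabla\varphi).$$
Write $(f,f)$ as a multiple of $\iint|f(X)-f(X')|^2|X-X'|^{\gamma-4}$. Integration by parts then gives $|(\hat w\cdot\nabla f,f)|\le4\|A\|_\infty(f,f)$. This controls the first two terms.

Multiplication by $A$ has norm at most $C'\|A\|_\infty+o(1)$ for each of the norms $\|\cdot\|$ and $\|m^{-1}\cdot\|$. By interpolation the same holds for $\|m^{-1+\gamma/2}\cdot\|$. Since $\|m^{-1+\gamma/2}\nabla\varphi\|^2$ is bounded by the form, this controls the third term. □

We truncate the classical amplitude on the scale where dispersion matters. Let
$$a_0=\chi(|X|-2)\,a_c,\qquad f_0=\tfrac i2\Delta a_0-\mathcal Da_0.$$
Since $\mathcal Da_c=0$, the function $\mathcal Da_0$ is supported in $1\le|X|\le2$. By Proposition 4.1,
$$|\nabla^ja_0|\lesssim\omega\langle X\rangle^{-j},\qquad\|\nabla a_0\|\lesssim1,\qquad\|f_0\|_{H^1}\lesssim\eta.\tag{6.1}$$

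For large $s_2$, let $a$ be the solution of (5.1) with $a(s_2)=a_0(s_2)+\zeta_2$. Here $\zeta_2$ is a real multiple of a fixed bump function supported in $1/2<|X|<1$, chosen so that $\int n=0$. These data are regular enough to justify the computations below.

We split $V=V_L+V_S$, with $V_L=\chi(1-\ell|\nabla|)V$. Let $\tilde w$ be obtained from $\hat w$ by a fixed cut-off, so that $\tilde w=A_0X$ for $|X|\le1/2$ and $\tilde w=\hat w$ for $|X|\ge1$. Define $\Phi$ and $\zeta$ by
$$\big(\partial_s+(X/2+\tilde w)\cdot\nabla\big)\Phi=-V_L,\qquad\Phi(s_2)=0,\qquad a=e^{i\Phi}(a_0+\zeta).\tag{6.2}$$

**Proposition 6.1.** *There exists $s_1$, independent of $s_2$, such that for $s_1\le s\le s_2$*
$$\|\zeta\|_{H^1}\le\eta^{0.6},\qquad\|\Phi\|_\infty+\|\nabla\Phi\|_{H^2}\lesssim\ell^{-1}.$$

**Proof.** *The equations.* Let
$$T=\nabla\Phi\cdot\nabla+\tfrac12\Delta\Phi+\tfrac i2|\nabla\Phi|^2+i(\hat w-\tilde w)\cdot\nabla\Phi.$$
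Then (5.1) and (6.2) give
$$(\mathcal D-\tfrac i2\Delta)\zeta=-iV_Sa_0+f,\qquad f=f_0-iV_S\zeta-T(a_0+\zeta).$$
Put $\Xi=\nabla\zeta+ia_0\nabla\Phi$. We differentiate the last equation, and use that $\tilde w=\hat w$ on the support of $a_0$. Together with the local conservation of mass, this gives
$$(\mathcal D+\tfrac12+A-\tfrac i2\Delta)\Xi=-ia_0\nabla V+F,\qquad(D+\operatorname{tr}A)n=-\nabla\cdot(a_0\operatorname{Im}\Xi+j),\tag{6.3}$$
where
$$F=\nabla f+\tfrac12\Delta(a_0\nabla\Phi)-iV_S\nabla a_0-\tfrac12\zeta\,\nabla\operatorname{tr}A+i(\mathcal Da_0)\nabla\Phi,$$
$$j=-(\operatorname{Im}\zeta)\nabla a_0+\operatorname{Im}\bar\zeta\nabla\zeta+(2a_0\operatorname{Re}\zeta+|\zeta|^2)\nabla\Phi.$$

Define $\mathcal E^2=\|m\Xi\|^2+\langle m^2V,n\rangle$. At time $s_2$, the function $n$ has mean zero, is supported in $|X|\le2$, and satisfies $|n|\lesssim\eta^2$. So $\mathcal E+\|\zeta\|_{H^1}\lesssim\eta$ at that time. We assume that
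$$\mathcal E\le\eta^{0.9},\qquad\|\zeta\|_{H^1}\le\eta^{0.6}\tag{6.4}$$
on an interval $[s,s_2]$, and we improve both bounds.

*The potential and the phase.* We have $\|m|\nabla|^{1-\gamma/2}V\|\lesssim\mathcal E$. By Bernstein's inequality, $\|V_L\|_\infty+\|\nabla V_L\|_{H^2}\lesssim\ell^{-1}$.

In the backward $L^2$ estimate of $\nabla^k\Phi$, for $1\le k\le3$, the dilation gives the rate $(1-k)/2\le0$. The field $\tilde w$ gives a rate at most $C'\gamma^{1/4}+o(1)<\delta/2$. This yields the stated bound on $\Phi$. It follows that
$$\|T(a_0+\zeta)\|+\|Ta_0\|_{H^1}+\|a_0\nabla\Phi\|_{H^1}\lesssim\ell^{-1}.$$

Next, $\|n\|\lesssim\eta^{0.6}$. We estimate $V_S$ by $\mathcal E$ for $|\xi|\le\eta^{-0.15}$, and by $\|n\|$ for larger $\xi$. This gives
$$\|V_S\|_{H^k}\lesssim\eta^{0.9-0.15k}\quad(0\le k\le3/2),\qquad\|m\nabla V\|\lesssim\eta^{0.9}.\tag{6.5}$$
In particular $\|f\|\lesssim\eta$. Lemma 6.1 then gives $\|mF\|+\|mj\|\lesssim\eta$.

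*The energy.* We apply Lemma 6.2 to (6.3). Put $\varphi_1=m^2\operatorname{Im}\Xi$ and $\varphi_2=m^2\nabla V$. The two principal terms cancel up to a commutator:
$$\langle\varphi_2,a_0\operatorname{Im}\Xi\rangle-\langle\varphi_1,a_0\nabla V\rangle=\sum_i\int\nabla_ia_0\,(\varphi_2\cdot\nabla_i\varphi_1-\varphi_1\cdot\nabla_i\varphi_2).$$
By Lemma 6.1, its modulus is $\lesssim\eta\,\mathcal E\,\|m\nabla V\|$. The other terms are bounded by $\mathcal E\|mF\|+\|m\nabla V\|\,\|mj\|$. Thus $-\partial_s\mathcal E^2\lesssim\eta^{1.9}$, and integration gives $\mathcal E\lesssim\eta^{0.95}$.

*The $H^1$ norm.* The function $\zeta'=e^{i\Phi}\zeta$ satisfies
$$(\mathcal D-\tfrac i2\Delta)\zeta'=-iV\zeta'+e^{i\Phi}(f_0-iV_Sa_0-Ta_0).$$
By (6.1), (6.4) and (6.5), the right side is $\lesssim\eta^{0.75}$ in $H^1$. Proposition 5.1 and Duhamel's formula give $\|\zeta\|_{H^1}\lesssim\eta^{0.75}$.

By the choice of $M_0$, both bounds in (6.4) are strictly improved for $s\ge s_1$, with $s_1$ independent of $s_2$. A continuity argument completes the proof. □

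**Proof of Proposition 1.1.** We return to the variable $x$. By Proposition 6.1, the solution $v=e^{iS/\tau}a$ of (1.2) satisfies, on $[s_1,s_2]$ and uniformly in $s_2$,
$$\big\||v|-a_c\big\|\le C\tau^{1/2},\qquad\|e^{-iS/\tau}v-a_c\|\le C\tau^{\delta/2},\qquad\tau\|\nabla v\|\le C\tau^\gamma.\tag{6.6}$$
We have $\big|\partial_s\|xv\|\big|\le\tau\|\nabla v\|$, and $\|xv(s_2)\|\le C$ by (4.12). So $v(s_1)$ is bounded in $\Sigma$.

Along a sequence $s_2\to\infty$, $v(s_1)$ converges in $L^2$ to an element of $\Sigma$. By well-posedness in $L^2$, the limiting solution satisfies the first two bounds in (6.6) for all $s\ge s_1$. Through (1.2) it defines a solution $u\in\mathcal C(\mathbb R,\Sigma)$ of (1.1).

Let $\Gamma=\{R\le|x|\le2R,\ 1/2\le|x_2/x_1|\le2\}$. By Proposition 4.1(4), for large $t$,
$$\|a_c\|_{L^2(\Gamma)}\ge C^{-1}R\,t^{\gamma(1-c)/2}.$$
Since $c<1/2$, this is much larger than $\tau^{1/2}$. By (6.6) and Hölder's inequality,
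$$\|v\|_p\ge C^{-1}R^{2/p}\,t^{\gamma(1-c)/2}.$$
As $\|u\|_p=t^{-1+2/p}\|v\|_p$, this proves (1).

The norm in (2) is the $H^r$ norm of $e^{i\varphi(t,t\,\cdot)}v$. It controls $\|v\|_{4/\gamma}$, because $H^{1-\gamma/2}\subset L^{4/\gamma}$. This proves (2).

Finally, (3) follows from (6.6) and Proposition 4.1(4), with $\widehat u_+=\lim a_c$. The function $|\xi|^{-\gamma(1-c)/2c}$ is not in $L^{4/\gamma}$ on any cone near the origin, since $(1-c)/c>1$. □
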